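\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,enumitem,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\T}{\top}
\newcommand{\Prox}{\operatorname{Prox}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}

\begin{document}
\title{SLOPE for Sparse Linear Regression:\\ Exact Asymptotics by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Lu determined the limiting joint empirical distribution of the SLOPE estimate and the
true signal, for a Gaussian design with proportionally many rows and columns. We give a short,
self-contained proof of their theorem, including the existence and uniqueness of the fixed point
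that describes the limit, and we obtain almost sure convergence. The proof uses neither Gordon's
min-max inequality nor approximate message passing. Its main step is a finite-sample statement
valid for every convex penalty: the regularized least squares solution exactly minimizes a
simpler objective, driven by a random vector whose law is at most $4\sqrt n$ times the standard
Gaussian law. This follows from the change of variables formula and one expected determinant.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Problem Setup}
A signal $\beta\in\R^p$ is observed through $y=A\beta+w$, with design $A\in\R^{n\times p}$ and
noise $w\in\R^n$. For weights $0\le\lambda_1\le\dots\le\lambda_p$, the SLOPE estimate
\cite{bogdan15} is
\begin{equation}\label{eq:slope}
\hat\beta\in\arg\min_{b}\ \tfrac12\|y-Ab\|^2+J_\lambda(b),
\qquad J_\lambda(b)=\sum_{i=1}^p\lambda_i|b|_{(i)},
\end{equation}
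where $|b|_{(1)}\le\dots\le|b|_{(p)}$ are the sorted magnitudes of the entries of $b$.

The main theorem of Hu and Lu \cite[Theorem 1]{hulu} concerns a Gaussian $A$ with
$n/p\to\delta$. It says that the pairs $(\hat\beta_i,\beta_i)$ are asymptotically distributed
as $(\eta(B+\sigma_*H),B)$. Here $B$ follows the limiting law of the signal, $H$ is an
independent standard Gaussian, and the noise level $\sigma_*$ and the scalar function $\eta$ are
fixed by two equations. The existing proofs begin with a substantial general theorem on Gaussian
matrices. That theorem describes optimal values, or iterates of an algorithm, and considerable
work is then needed to reach the minimizer. Our aim is a proof that deals with the minimizer
from the start.

\subsection{Main Contributions}
We prove the full theorem from textbook tools. There are three simplifications.

\subsubsection{Comparison of minimizers}
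At a fixed point $x$, the gradient of a Gaussian least squares loss equals the gradient of an
auxiliary loss that depends on a single vector $h$. The two Hessians differ only in that a
Wishart block is replaced by a multiple of the identity. Comparing the two Jacobians bounds the
law of $h$ at the minimizer (Proposition~\ref{prop:compare}). This computation takes the place
of the convex Gaussian min-max theorem (CGMT).

\subsubsection{Stability without localization}
One subgradient inequality shows that the angle between two vectors of $\R^{p+1}$ tends to
zero. They are the actual and the predicted estimation errors, each with the noise level
appended. Since their last coordinates agree, the vectors are close. We therefore need no a
priori bound on $\hat\beta$, no local strong convexity, and no uniform convergence of objectives.

\subsubsection{The fixed point equations}
Existence follows from Brouwer's theorem in the plane, and uniqueness is a by-product of the
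convergence proof. The scalar minimax problem of \cite{hulu}, and the differentiability of the
limiting Moreau envelope on which its analysis rests, are not needed.

\subsection{Related Work}
\subsubsection{Asymptotics of SLOPE}
The proof in \cite{hulu} applies the CGMT \cite{gordon,stojnic,toh} along the lines of the LASSO
analysis of Miolane and Montanari \cite{mm}. The CGMT is also used by Celentano \cite{celentano},
for symmetric convex penalties and given a solution of the fixed point equations, and by Wang,
Weng and Maleki \cite{wwm}, for the mean square error. Bu, Klusowski, Rush and Su \cite{bu} use
the state evolution of non-separable approximate message passing (AMP) and show that the iterates
approach $\hat\beta$. The function $\eta$ and the asymptotic separability in
Proposition~\ref{prop:prox} are due to \cite{hulu}, which builds on properties of the proximal map
from \cite{bogdan13}. Our proof of that proposition is a shortened form of their argument.
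Generic uniqueness of $\hat\beta$ (Lemma~\ref{lem:unique}) is also known \cite{st}.

\subsubsection{Change of variables and Gaussian comparison}
Our auxiliary loss is a form of the one that arises from Gordon's inequality. Malik and Hassibi
\cite{mh} observed that if the primary and auxiliary problems are assumed to share a solution,
then their optimality conditions give the AMP fixed point. Zhou \cite{zhou} inverted the
optimality conditions of the LASSO to obtain its exact law for a fixed design. Averaging a
Jacobian over the design is the idea of the Kac--Rice method, which was applied to empirical
risks in \cite{mbb,ams}. Those papers evaluate the resulting integral on the exponential scale,
and \cite{ams} derives exact asymptotics for convex examples in this way. Here the integral is
never evaluated: its integrand is bounded by that of the auxiliary problem. We have not seen the
resulting inequality elsewhere. A recent interpolation argument of Bosch \cite{bosch} also avoids
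the CGMT, for smooth, separable, strongly convex-concave problems. These hypotheses exclude
\eqref{eq:slope}.

\subsubsection{Fixed point equations}
For the LASSO and for separable M-estimators, existence and uniqueness were obtained in
\cite{cmw,bk} from a convex problem in a Hilbert space. We use instead the classical
Leray--Schauder--Schaefer argument, in dimension two. The idea of deducing uniqueness from the
limit theorem itself appears, for example, in \cite{bosch}.

\subsection{Notations}
Scalar functions act on vectors entrywise, and $a_+=\max(a,0)$. Besides the Euclidean norm
$\|\cdot\|$, we use $\ip ab=a^\T b/n$ and $\|a\|_n=\|a\|/\sqrt n$. The standard Gaussian measure
on $\R^p$ is $\gamma$. A random variable $X$ has law $\mu_X$ and quantile function $F_X^{-1}$.
For vectors $a,b,\dots$ in $\R^p$, $\mu_{a,b,\dots}$ is the empirical law of the tuples
$(a_i,b_i,\dots)$. The Wasserstein-2 distance between laws with finite second moments is $W_2$.
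We use the following two standard results.

\begin{fact}[{\cite[Theorems 2.18 and 7.12]{villani}}]\label{fact:w2}
Convergence in $W_2$ is equivalent to weak convergence together with convergence of second
moments. It implies convergence of the integral of every continuous function of at most quadratic
growth. On $\R$, $W_2$ is the $L^2(0,1)$ distance between quantile functions.
\end{fact}

\begin{fact}[{\cite[Theorem 5.6]{blm}}]\label{fact:conc}
If $\Delta$ is a $C$-Lipschitz function of a standard Gaussian vector, then
$\PP(\Delta>\E\Delta+t)\le e^{-t^2/(2C^2)}$ for $t>0$.
\end{fact}

\subsection{Asymptotic Setting}
The objects $n,A,\beta,w,\lambda$ depend on $p$, and limits are taken as $p\to\infty$. The vectors
$\beta,w,\lambda$ are deterministic. Random vectors independent of $A$ are covered by
conditioning. The matrices for different $p$ are defined on one probability space, with arbitrary
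dependence between them.

\subsection{Paper Outline}
Section~\ref{sec:prox} introduces $\eta$. Section~\ref{sec:char} states the theorem and the
comparison inequality. Section~\ref{sec:proofs} proves them, and Section~\ref{sec:end} concludes.
Two short lemmas are proved in the Appendix.

\section{Proximal Problem and Asymptotic Separability}\label{sec:prox}
Write $\Prox_\lambda(y)$ for the minimizer of $\frac12\|y-x\|^2+J_\lambda(x)$ over $x\in\R^p$.
Let $\cI$ be the set of odd, non-decreasing, 1-Lipschitz functions on $\R$. For square integrable
random variables $Y$ and $\Lambda\ge0$, the scalar counterpart of this problem is
\begin{equation}\label{eq:eta}
\min_{\phi\in\cI}\ \tfrac12\E[Y-\phi(Y)]^2+\int_0^1F_\Lambda^{-1}(u)\,F_{|\phi(Y)|}^{-1}(u)\,du .
\end{equation}

\begin{prop}\label{prop:prox}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item Problem \eqref{eq:eta} has a minimizer $\eta(\cdot\,;\mu_Y,\mu_\Lambda)$, which is uniquely
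determined on the support of $\mu_Y$.
\item For every $y\in\R^p$, $\Prox_\lambda(y)=\eta(y;\mu_y,\mu_\lambda)$.
\item Suppose that $\mu_{Y_k}\to\mu_Y$ and $\mu_{\Lambda_k}\to\mu_\Lambda$ in $W_2$, and that
$\mu_Y$ has support $\R$. Then the corresponding minimizers $\eta_k$ and $\eta$ satisfy
\[
\E[\eta_k(Y_k)-\eta(Y_k)]^2\to0,\qquad
\int_0^1F_{\Lambda_k}^{-1}F_{|\eta_k(Y_k)|}^{-1}\to\int_0^1F_\Lambda^{-1}F_{|\eta(Y)|}^{-1}.
\]
\end{enumerate}
\end{prop}
The proof is in Section~\ref{sec:pf-prox}.

\section{Asymptotic Characterization of SLOPE}\label{sec:char}

\subsection{Technical Assumptions}
\begin{enumerate}[label=(A.\arabic*)]
\item The entries of $A$ are i.i.d.\ $\cN(0,1/n)$, and $n/p\to\delta\in(0,\infty)$.
\item $\mu_\beta\to\mu_B$ and $\mu_\lambda\to\mu_\Lambda$ in $W_2$, and
$\|w\|^2/n\to\sigma_w^2>0$.
\item If $\delta\le1$, then $\PP(\Lambda\ne0)>0$.
\end{enumerate}
These follow from the assumptions of \cite[Theorem 1]{hulu}. That theorem also asks for
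convergence of the sparsity ratio and of the empirical law of $w$, which we do not use.

\subsection{Asymptotic Performance of Estimation}
Let $H\sim\cN(0,1)$ be independent of $B$. For $\sigma,\tau>0$, abbreviate
$\eta_{\sigma,\tau}=\eta(\cdot\,;\mu_{B+\sigma H},\mu_{\tau\Lambda})$.

\begin{thm}\label{thm:main}
Under (A.1)--(A.3), the equations
\begin{align}
\sigma^2&=\sigma_w^2+\frac1\delta\,\E[\eta_{\sigma,\tau}(B+\sigma H)-B]^2,\label{eq:fp1}\\
1&=\tau\Big[1-\frac1\delta\,\E\,\eta_{\sigma,\tau}'(B+\sigma H)\Big]\label{eq:fp2}
\end{align}
have exactly one solution $(\sigma_*,\tau_*)\in(0,\infty)^2$. Almost surely,
$\mu_{\hat\beta,\beta}$ converges in $W_2$ to the law of
$(\eta_{\sigma_*,\tau_*}(B+\sigma_*H),B)$. In particular,
\begin{equation}\label{eq:limit}
\frac1p\sum_{i=1}^p\psi(\hat\beta_i,\beta_i)\to
\E\,\psi\big(\eta_{\sigma_*,\tau_*}(B+\sigma_*H),B\big)
\end{equation}
almost surely, and hence in probability, for every pseudo-Lipschitz $\psi$, that is, whenever
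$|\psi(a)-\psi(b)|\le C(1+\|a\|+\|b\|)\|a-b\|$ on $\R^2$ for some constant $C$.
\end{thm}
The proof is in Sections~\ref{sec:pf-exist} and~\ref{sec:pf-main}.

\subsection{Comparison of Minimizers}
The design matrix is handled by the following finite-sample result. For $h\in\R^p$, define the
convex function
\[
\ell_h(x)=\tfrac12\big(\sqrt n\,\|x\|-h^\T x\big)_+^2 .
\]

\begin{prop}\label{prop:compare}
Let $n\ge2$, let $G\in\R^{(n-1)\times p}$ have i.i.d.\ $\cN(0,1)$ entries, and let
$f:\R^p\to\R$ be convex. Suppose that $\frac12\|Gx\|^2+f(x)$ almost surely has a unique minimizer
$\hat x$. Then, for every compact $E\subset\R^p$,
\[
\PP\big(\hat x\text{ minimizes }\ell_h+f\text{ for some }h\in E\big)\ \ge\ 1-4\sqrt n\,\gamma(E^c).
\]
\end{prop}
The proof is in Section~\ref{sec:pf-compare}.

\begin{rem}
We may thus treat $\hat x$ as an exact minimizer of $\ell_h+f$, and assume any property of $h$
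that a standard Gaussian vector violates with probability $o(n^{-1/2})$. The matrix $G$ has $n-1$
rows because one row of $A$ will be set aside to carry the noise.
\end{rem}

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Asymptotic Separability}\label{sec:pf-prox}
We prove Proposition~\ref{prop:prox}. With $Q=F_{|Y|}^{-1}$, the objective in \eqref{eq:eta} is
\begin{equation}\label{eq:quantile}
\int_0^1\Big(\tfrac12[Q-\phi(Q)]^2+F_\Lambda^{-1}\,\phi(Q)\Big).
\end{equation}
The set $\cI$ is convex, and it is sequentially compact under pointwise convergence by the
Arzel\`a--Ascoli theorem. If $\phi_k\to\phi$ in $\cI$ and $Q_k\to Q$ in $L^2$, then
$\phi_k(Q_k)\to\phi(Q)$ in $L^2$, by dominated convergence and the bound
$|\phi_k(Q_k)-\phi(Q)|\le|Q_k-Q|+|\phi_k(Q)-\phi(Q)|$. Hence \eqref{eq:quantile} is jointly
continuous in $(\phi,Q,F_\Lambda^{-1})\in\cI\times L^2\times L^2$. It is also strictly convex in
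$\phi(Q)$, which proves (a).

In (c), joint continuity shows that every subsequential limit of $\eta_k$ minimizes the limiting
objective. So $\eta_k\to\eta$ pointwise. With $Q_k=F_{|Y_k|}^{-1}$, both $\eta_k(Q_k)$ and
$\eta(Q_k)$ then tend to $\eta(Q)$ in $L^2$, and (c) follows.

For empirical laws, the objective is $p^{-1}[\frac12\|y-\phi(y)\|^2+J_\lambda(\phi(y))]$. To prove
(b), it therefore suffices to write $x=\Prox_\lambda(y)$ as $\phi(y)$ with $\phi\in\cI$. Let $a$ be
one of the vectors $e_i$ or $e_i\pm e_j$ $(i\ne j)$, and let $x',y'$ be the reflections of $x,y$
in $a^\perp$. This reflection preserves $J_\lambda$, so $x'=\Prox_\lambda(y')$. Monotonicity of
$\partial J_\lambda$ gives $\|x-x'\|^2\le(x-x')^\T(y-y')$, which reads
$(a^\T x)^2\le(a^\T x)(a^\T y)$. Thus $a^\T x$ lies between $0$ and $a^\T y$. Consequently all
chords between the points $(0,0)$ and $\pm(y_i,x_i)$, $i\le p$, have slope in $[0,1]$. Their
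piecewise linear interpolant, extended by constants, is the required $\phi$. \hfill\IEEEQED

\subsection{Comparison of Minimizers}\label{sec:pf-compare}
We prove Proposition~\ref{prop:compare}. The one computation with random matrices is the following
consequence of the Cauchy--Binet formula, proved in Appendix~\ref{app:det}.

\begin{lem}\label{lem:det}
Let $Z\in\R^{N\times p}$ have i.i.d.\ $\cN(0,1)$ entries. For a positive semidefinite matrix $M$,
an orthogonal projection $P$ and $t>0$,
\[
\frac{t^Ne^{-t}}{N!}\ \E\det(M+PZ^\T ZP)\le\det(M+tP).
\]
\end{lem}

\subsubsection{Matching the two losses at one point}
Fix $x\ne0$, and put $u=x/\|x\|$, $P=I-uu^\T$ and
\[
\chi=\|Gu\|,\qquad q=G^\T Gu/\chi,\qquad h(x)=\sqrt n\,u-q,\qquad t=\sqrt n\,\chi .
\]
The vector $Gu$ is independent of $GP$. Condition on $Gu$ and rotate $\R^{n-1}$ so that
$Gu=\chi e_1$. The first row of $G$ is then $q^\T$, and we obtain the representation
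\begin{equation}\label{eq:wishart}
q=\chi u+P\xi,\qquad G^\T G=qq^\T+PZ^\T ZP .
\end{equation}
Here $\chi$ has the chi distribution with $n-1$ degrees of freedom, $\xi\in\R^p$ and
$Z\in\R^{(n-2)\times p}$ are standard Gaussian, and the three are independent.

The function $\ell_h$ is smooth on the open set $U_h=\{x:h^\T x<\sqrt n\|x\|\}$. For $h=h(x)$ we
have $\sqrt n\|x\|-h^\T x=\chi\|x\|>0$, so $x\in U_h$, and differentiation gives
\begin{equation}\label{eq:match}
\nabla\ell_h(x)=\chi\|x\|\,q=G^\T Gx,\qquad \nabla^2\ell_h(x)=qq^\T+tP .
\end{equation}

The vector $h(x)=(\sqrt n-\chi)u-P\xi$ differs in law from a standard Gaussian vector only along
$u$. Its density with respect to $\gamma$ vanishes unless $\chi=\sqrt n-h^\T u$ is positive, and
then equals
\begin{equation}\label{eq:ratio}
\frac{\chi^{n-2}e^{-\chi^2/2}}{2^{(n-3)/2}\,\Gamma(\frac{n-1}2)}\cdot\sqrt{2\pi}\,e^{(\sqrt n-\chi)^2/2}
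=K_n\,\frac{t^{n-2}e^{-t}}{(n-2)!}.
\end{equation}
By the duplication formula and Stirling's bound,
\[
K_n=2\,\Gamma(\tfrac n2+1)\,(2e/n)^{n/2}\le2\sqrt{\pi n}\,e^{1/(6n)}\le4\sqrt n .
\]
The last factor in \eqref{eq:ratio} is the one in Lemma~\ref{lem:det}, with $N=n-2$. We condition
on $h(x)$, which determines $q$ and $t$, and apply the lemma with $M+qq^\T$ in place of $M$. By
\eqref{eq:wishart}--\eqref{eq:ratio}, for every measurable $\varphi\ge0$ and every positive
semidefinite $M$,
\begin{equation}\label{eq:pointwise}
\E\big[\varphi(h(x))\det(G^\T G+M)\big]
\le4\sqrt n\int_{\{h:\,x\in U_h\}}\varphi(h)\det\big(\nabla^2\ell_h(x)+M\big)\,\gamma(dh).
\end{equation}

\subsubsection{Changing variables}
Suppose for now that $f$ is smooth and strongly convex. Let $\zeta$ be a random vector with
density $\rho$, independent of $G$, and let $x^\zeta$ minimize
$\frac12\|Gx\|^2+f(x)-\zeta^\T x$. For each $G$, the map $x\mapsto G^\T Gx+\nabla f(x)$ is a
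diffeomorphism of $\R^p$ that sends $x^\zeta$ to $\zeta$. Given $G$, the density of $x^\zeta$ is
therefore
\[
\rho\big(G^\T Gx+\nabla f(x)\big)\det\big(G^\T G+\nabla^2f(x)\big).
\]
In particular $Gx^\zeta\ne0$ almost surely, so $h^\zeta=h(x^\zeta)$ is well defined. By the first
identity in \eqref{eq:match}, $x^\zeta$ is a critical point, and hence a minimizer, of the convex
function $\ell_{h^\zeta}(x)+f(x)-\zeta^\T x$. The same identity, \eqref{eq:pointwise} and
Tonelli's theorem give
\begin{align}
\PP(h^\zeta\notin E)
&=\int\E\Big[\mathbf 1_{\{h(x)\notin E\}}\,\rho\big(G^\T Gx+\nabla f(x)\big)
\det\big(G^\T G+\nabla^2f(x)\big)\Big]dx\nonumber\\
&\le4\sqrt n\int_{E^c}\int_{U_h}\rho\big(\nabla(\ell_h+f)(x)\big)\,
\det\nabla^2(\ell_h+f)(x)\,dx\,\gamma(dh)\nonumber\\
&\le4\sqrt n\,\gamma(E^c).\label{eq:dominate}
\end{align}
The last step is a second change of variables. Since $\ell_h+f$ is strictly convex, its gradient
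is injective on $U_h$, so the inner integral is at most $\int\rho=1$.

\subsubsection{Removing the smoothing}
For a general convex $f$, convolve $f$ with a smooth probability density supported in the ball of
radius $1/k$ about $0$, and add $\|x\|^2/k$. Call the result $f_k$. Apply the previous step to
$f_k$ and $\zeta/k$, with $\zeta$ standard Gaussian, and denote the resulting pair by $(x_k,h_k)$.
The convex functions $F_k(x)=f_k(x)-\zeta^\T x/k$ tend to $f$ locally uniformly.

Almost surely $x_k\to\hat x$. Indeed, the minimum of $\frac12\|Gx\|^2+f(x)$ over any sphere
centered at $\hat x$ exceeds its value at $\hat x$. For large $k$ the same holds with $F_k$ in
place of $f$, and convexity then places $x_k$ inside the sphere.

By \eqref{eq:dominate} and Fatou's lemma, with probability at least $1-4\sqrt n\,\gamma(E^c)$ we
have $h_k\in E$ for infinitely many $k$. On this event a subsequence converges to some $h\in E$.
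Passing to the limit in $\ell_{h_k}(x_k)+F_k(x_k)\le\ell_{h_k}(x)+F_k(x)$ shows that $\hat x$
minimizes $\ell_h+f$. \hfill\IEEEQED

\subsection{Existence of a Fixed Point}\label{sec:pf-exist}
For $\sigma\ge\sigma_w$ and $\tau\ge1$, put
\[
Y=B+\sigma H,\qquad X=\eta_{\sigma,\tau}(Y),\qquad m=\E(X-B)^2,\qquad
d=\E\,\eta_{\sigma,\tau}'(Y)\in[0,1].
\]
Gaussian integration by parts gives $d=\E[HX]/\sigma$. By Proposition~\ref{prop:prox}(c),
$X\in L^2$ depends continuously on $(\sigma,\tau)$. Thus
\[
T:(\sigma^2-\sigma_w^2,\ \tau-1)\mapsto(m/\delta,\ \tau d/\delta)
\]
is a continuous map of $[0,\infty)^2$ into itself, and its fixed points solve
\eqref{eq:fp1}--\eqref{eq:fp2}. Compose $T$ with the radial retraction onto the quarter disc of
radius $r$. Brouwer's theorem yields a point $a=\kappa T(a)$ with $\kappa\in(0,1]$, where either
$\kappa=1$ or $\|a\|=r$. It is therefore enough to bound the solutions of $a=\kappa T(a)$
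uniformly in $\kappa$. With $\delta'=\delta/\kappa\ge\delta$, such a solution satisfies
\begin{equation}\label{eq:scaled}
m=\delta'(\sigma^2-\sigma_w^2),\qquad 1/\tau=1-d/\delta' .
\end{equation}

The function $c\,\eta_{\sigma,\tau}$ lies in $\cI$ for $0\le c\le1$, so the derivative of its
objective value at $c=1$ is nonpositive. Combined with Chebyshev's inequality for two
non-decreasing functions, this gives
\[
\tau\,\E\Lambda\;\E|X|\le\tau\int_0^1F_\Lambda^{-1}F_{|X|}^{-1}\le\E[X(Y-X)]
=\sigma^2d-m+\E B^2-\E[BX].
\]
Here $\E[BX]\ge0$, because $b\mapsto\E\,\eta_{\sigma,\tau}(b+\sigma H)$ is odd and non-decreasing.
Substituting \eqref{eq:scaled} and using $d\le1$, we get
\begin{equation}\label{eq:apriori}
\tau\,\E\Lambda\;\E|X|+(\delta'-d)(\sigma^2-\sigma_w^2)\le\sigma_w^2+\E B^2 .
\end{equation}
Both terms on the left are nonnegative, since $d<\delta'$ by \eqref{eq:scaled}.

If $\delta>1$, then \eqref{eq:scaled} gives $\tau\le\delta/(\delta-1)$, and \eqref{eq:apriori}
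bounds $\sigma$ because $\delta'-d\ge\delta-1$. If $\delta\le1$, then $\E\Lambda>0$. Suppose that
$\sigma\tau\to\infty$ along a sequence of solutions. By \eqref{eq:apriori}, $X/\sigma\to0$ in
$L^1$. The convergence also holds in $L^2$, since $|X|/\sigma\le|B|/\sigma_w+|H|$. Hence $d\to0$,
so $\tau\to1$ and $\sigma\to\infty$. But then $m/\sigma^2\to0$, which contradicts
\eqref{eq:scaled}. In both cases the solutions are bounded, and
\eqref{eq:fp1}--\eqref{eq:fp2} has a solution.

\subsection{Asymptotic Estimation Performance}\label{sec:pf-main}
We now complete the proof of Theorem~\ref{thm:main}. The next lemma is proved in
Appendix~\ref{app:unique}. By (A.1)--(A.3), it applies for all large $p$.

\begin{lem}\label{lem:unique}
If $n\ge p$ or $\lambda\ne0$, then \eqref{eq:slope} almost surely has a unique minimizer.
\end{lem}

\subsubsection{Reduction to a deterministic problem}
Let $H_1,H_2$ be standard Gaussians, with $B,H_1,H_2$ independent. For $g,h\in\R^p$, let
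$\Delta(g,h)$ be the $W_2$ distance from $\mu_{\beta,g,h}$ to the law of $(B,H_1,H_2)$. Suppose
that $g,h$ are independent standard Gaussian vectors. The integral of a bounded continuous
function against $\mu_{\beta,g,h}$ has variance $O(1/p)$, and its mean converges by (A.2). Second
moments converge by the law of large numbers. So $\Delta\to0$ in probability by
Fact~\ref{fact:w2}, and $\E\Delta\to0$ because $\E\Delta^2$ is bounded. As $\Delta$ is
$p^{-1/2}$-Lipschitz, Fact~\ref{fact:conc} shows that the compact set
\[
E_p=\{(g,h):\Delta(g,h)\le\E\Delta+p^{-1/4}\}
\]
has Gaussian measure at least $1-e^{-\sqrt p/2}$.

Put $\omega=\|w\|_n$, so that $\omega\to\sigma_w$. A deterministic rotation of $\R^n$, applied to
both $A$ and $w$, changes neither $\hat\beta$ nor the law of $A$. We may thus assume that
$w=\sqrt n\,\omega e_1$. Let $g^\T$ be the first row of $\sqrt nA$, and let $G$ consist of the
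other rows. Then $\hat v=\hat\beta-\beta$ minimizes
\[
\tfrac12\|Gv\|^2+f(v),\qquad f(v)=\tfrac12(n\omega-g^\T v)^2+nJ_\lambda(\beta+v).
\]
Apply Proposition~\ref{prop:compare} conditionally on $g$, with $E=\{h:(g,h)\in E_p\}$, and
average over $g$. Except with probability $4\sqrt n\,e^{-\sqrt p/2}$, there is an $h$ with
$(g,h)\in E_p$ such that $\hat v$ minimizes $L=(\ell_h+f)/n^2$. Explicitly,
\begin{equation}\label{eq:L}
L(v)=\tfrac12R(v)^2+\tfrac1nJ_\lambda(\beta+v),\qquad
R(v)=\sqrt{\big(\|v\|_n-\ip hv\big)_+^2+\big(\omega-\ip gv\big)^2}.
\end{equation}
By the Borel--Cantelli lemma, almost surely such an $h$ exists for all large $p$. Fix such an
outcome and a choice of $h$ for each large $p$. From here on the argument is deterministic. It
uses only that $\Delta(g,h)\to0$ and that $\hat v$ minimizes $L$.

\subsubsection{The predicted error}
Let $(\sigma,\tau)$ be \emph{any} positive solution of \eqref{eq:fp1}--\eqref{eq:fp2}. Write
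$\eta=\eta_{\sigma,\tau}$, $\theta=\sigma/\tau$, $\alpha=\sqrt{\sigma^2-\sigma_w^2}$, and
\[
v(z)=\Prox_{\tau\lambda}(\beta+\sigma z)-\beta .
\]
Let $z=c_1g+c_2h$, where $c_1^2+c_2^2=1$ and the coefficients may vary arbitrarily with $p$. The
map $(b,a_1,a_2)\mapsto(b,c_1a_1+c_2a_2)$ is 1-Lipschitz, so $\mu_{\beta,z}$ is within
$\Delta(g,h)$ of the law of $(B,H)$. Proposition~\ref{prop:prox}(b,c) gives
\begin{equation}\label{eq:sep}
\|\beta+v(z)-\eta(\beta+\sigma z)\|_n\to0,\qquad
\tfrac1nJ_\lambda(\beta+v(z))\to j:=\frac1\delta\int_0^1F_\Lambda^{-1}F^{-1}_{|\eta(B+\sigma H)|}.
\end{equation}
By Fact~\ref{fact:w2}, Gaussian integration by parts and \eqref{eq:fp1}--\eqref{eq:fp2}, it follows
that
\begin{equation}\label{eq:moments}
\|v(z)\|_n\to\alpha,\qquad \ip z{v(z)}\to\sigma(1-1/\tau)=\sigma-\theta .
\end{equation}

\subsubsection{Upper bound on $L(\hat v)$}
Take $v^\circ=v\big((\sigma_wg+\alpha h)/\sigma\big)$. Integrating by parts in $H_1$ and in $H_2$
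separately gives, in the same way,
\[
\ip g{v^\circ}\to\sigma_w(1-1/\tau),\qquad \ip h{v^\circ}\to\alpha(1-1/\tau).
\]
Hence $R(v^\circ)^2\to(\alpha^2+\sigma_w^2)/\tau^2=\theta^2$, and
\begin{equation}\label{eq:upper}
L(\hat v)\le L(v^\circ)=\tfrac12\theta^2+j+o(1).
\end{equation}

\subsubsection{Lower bound on $L(\hat v)$}
Put
\[
\hat\sigma=\sqrt{\omega^2+\|\hat v\|_n^2},\qquad
\hat z=\frac{\omega g+\|\hat v\|_n\,h}{\hat\sigma},\qquad
\tilde v=v(\hat z),\qquad \hat R=R(\hat v).
\]
The limits \eqref{eq:sep} and \eqref{eq:moments} apply to $\hat z$. The Cauchy--Schwarz inequality
in $\R^2$ gives
\[
\hat\sigma\hat R\ge\|\hat v\|_n\big(\|\hat v\|_n-\ip h{\hat v}\big)
+\omega\big(\omega-\ip g{\hat v}\big)=\hat\sigma\big(\hat\sigma-\ip{\hat z}{\hat v}\big),
\]
so $\ip{\hat z}{\hat v}\ge\hat\sigma-\hat R$. By the definition of the proximal map,
$s=(\sigma\hat z-\tilde v)/\tau$ is a subgradient of $J_\lambda$ at $\beta+\tilde v$. By
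\eqref{eq:moments}, $\ip s{\tilde v}\to\sigma_w^2/\tau-\theta^2$. Therefore
\begin{align*}
L(\hat v)&\ge\tfrac12\hat R^2+\tfrac1nJ_\lambda(\beta+\tilde v)+\ip s{\hat v}-\ip s{\tilde v}\\
&\ge\tfrac12\hat R^2+j+\theta(\hat\sigma-\hat R)-\tfrac1\tau\ip{\tilde v}{\hat v}
+\theta^2-\tfrac1\tau\omega^2-o(1).
\end{align*}
No error term here is multiplied by $\hat v$, so no bound on $\hat v$ is needed. Subtracting
\eqref{eq:upper}, we arrive at
\begin{equation}\label{eq:angle}
\tfrac12(\hat R-\theta)^2+\tfrac1\tau\big(\sigma\hat\sigma-\ip{\tilde v}{\hat v}-\omega^2\big)\le o(1).
\end{equation}

\subsubsection{Convergence and uniqueness}
Consider the vectors $\hat a=(\hat v/\sqrt n,\omega)/\hat\sigma$ and
$\tilde a=(\tilde v/\sqrt n,\omega)/\sigma$ in $\R^{p+1}$. We have $\|\hat a\|=1$ and
$\|\tilde a\|\to1$. Since $\hat\sigma\ge\omega\to\sigma_w>0$, dividing \eqref{eq:angle} by
$\sigma\hat\sigma/\tau$ gives $\hat a^\T\tilde a\ge1-o(1)$. Thus $\|\hat a-\tilde a\|\to0$. The
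last coordinate shows that $\hat\sigma\to\sigma$, and the other coordinates then show that
$\|\hat v-\tilde v\|_n\to0$. By \eqref{eq:sep},
\[
\|\hat\beta-\eta(\beta+\sigma\hat z)\|_n\to0 .
\]
Since $\eta$ is Lipschitz and $\mu_{\beta,\hat z}$ tends to the law of $(B,H)$, the measure
$\mu_{\hat\beta,\beta}$ tends in $W_2$ to the law of $(\eta(B+\sigma H),B)$. Pseudo-Lipschitz
functions are continuous with at most quadratic growth, so \eqref{eq:limit} follows from
Fact~\ref{fact:w2}.

Finally, \eqref{eq:moments} and $\|\hat v-\tilde v\|_n\to0$ show that every solution
$(\sigma,\tau)$ satisfies
\[
\sigma=\lim\hat\sigma,\qquad \sigma(1-1/\tau)=\lim\ip{\hat z}{\hat v}.
\]
The sequences on the right were defined without reference to $(\sigma,\tau)$. Hence the solution
is unique, and Theorem~\ref{thm:main} is proved. \hfill\IEEEQED

\section{Concluding Remarks}\label{sec:end}
The exact asymptotics of SLOPE follow from a comparison of two Jacobians and a subgradient
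inequality. We end with two comments on the scope of the argument.
\begin{enumerate}
\item Proposition~\ref{prop:compare} requires no symmetry, separability or smoothness of $f$. By a
linear substitution it also applies to Gaussian rows with a common nonsingular covariance. It
does rely on the quadratic loss, through \eqref{eq:wishart}, and in this respect it is narrower
than the CGMT.
\item We have not revisited the results of \cite{hulu} on variable selection and optimal weights.
Since Proposition~\ref{prop:compare} produces exact minimizers, it transfers discontinuous
statistics, such as the number of zero entries, to the auxiliary problem. It may therefore be
useful for variable selection as well.
\end{enumerate}

\appendices
\section{Proof of Lemma~\ref{lem:det}}\label{app:det}
We use the classical computation of the expected characteristic polynomial of a Wishart matrix.
By rotation invariance, assume that $P$ projects onto the first $r$ coordinates, and put
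$W=PZ^\T ZP$. Expansion in complementary minors gives
\[
\det(M+W)=\sum_{|I|=|I'|}\pm\det M_{I^c,I'^c}\,\det W_{I,I'},
\]
with a plus sign when $I=I'$. Only sets $I,I'\subseteq\{1,\dots,r\}$ contribute. If
$i\in I\setminus I'$, changing the sign of column $i$ of $Z$ changes the sign of $\det W_{I,I'}$,
so this minor has mean zero. If $I=I'$ has $k\le N$ elements, the Cauchy--Binet formula gives
$\E\det W_{I,I}=\binom Nk k!=N!/(N-k)!$. Minors of order $k>N$ vanish. For $k\le N$,
\[
\frac{t^Ne^{-t}}{N!}\cdot\frac{N!}{(N-k)!}=t^k\cdot\frac{t^{N-k}e^{-t}}{(N-k)!}\le t^k,
\]
because the last fraction is a Poisson probability. The principal minors of $M$ are nonnegative,
so the left side in the lemma is at most
\[
\sum_{I\subseteq\{1,\dots,r\}}t^{|I|}\det M_{I^c,I^c}=\det(M+tP).
\]
This proves the lemma. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:unique}}\label{app:unique}
If $n\ge p$, then $A$ is almost surely injective, and the objective is strongly convex. Now let
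$\lambda\ne0$. Then $J_\lambda$ is a norm, so minimizers exist. Moreover,
$J_\lambda(b)=\max_s s^\T b$, where $s$ ranges over the signed permutations of $\lambda$.

Suppose that $b\ne b'$ are minimizers, with midpoint $c$. Strict convexity of the square gives
$Ab=Ab'$, and so $J_\lambda(b)=J_\lambda(b')=J_\lambda(c)>0$. Let $S$ be the set of signed
permutations that attain the maximum at $c$. Each of them also attains it at $b$ and at $b'$. Let
$V_S$ be the subspace on which the linear forms $u\mapsto s^\T u$, $s\in S$, all agree, and let
$l_S$ be their common restriction to $V_S$. Then $b,b'\in V_S$ and $l_S\ne0$. Optimality of $c$
means that $A^\T(y-Ac)$ lies in the convex hull of $S$. Hence $l_S$ vanishes on $V_S\cap\ker A$,
and this subspace contains $b-b'\ne0$.

For a fixed $S$, the law of $V_S\cap\ker A$ is invariant under the orthogonal group of $V_S$. The
probability that this subspace is nonzero and lies in the fixed hyperplane $\ker l_S$ is therefore
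zero. There are finitely many sets $S$, and the lemma follows. \hfill\IEEEQED

\end{document}
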